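# The Brown–Peterson spectrum has no $E_6$-orientation at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, at the prime 2, there is no map of $E_6$-ring spectra $MU\to BP$, whatever $E_6$-structure is put on $BP$. Together with the $E_5$-structure recently constructed by Lee, this determines how commutative a complex orientation of $BP$ can be: there is an $E_n$-map $MU\to BP$ if and only if $n\le 5$. The obstruction is a secondary operation, which we control by means of Morava $K$-theory.

**MSC (2020):** 55P43; 55N22; 55S12; 55S20.

**Keywords:** Brown–Peterson spectrum, $E_n$-ring spectra, complex orientations, power operations, secondary operations.

## Introduction

The complex cobordism spectrum $MU$ is an $E_\infty$-ring spectrum, and at each prime $p$ it splits into copies of the Brown–Peterson spectrum $BP$. It has long been asked how much of the multiplication of $MU$ passes to $BP$. Basterra and Mandell [BM] showed in 2013 that $BP$ is an $E_4$-retract of $MU_{(p)}$. Lawson [La] for $p=2$, and then Senger [Se] for odd primes, showed that $BP$ is not an $E_\infty$-ring, and that there is no $E_{2p+3}$-map $MU\to BP$. Very recently Lee [Le] proved that $BP$ is an $E_{\max(5,2p-3)}$-algebra over $MU$, and asked for the optimal value. At the prime 2, an $E_5$-map $MU\to BP$ therefore exists and an $E_7$-map does not. The case $n=6$ was left open.

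We settle this case.

**Theorem.** *At the prime 2, the following conditions are equivalent:*

a) *there is an $E_n$-ring structure on $BP$ and a map of $E_n$-rings $MU\to BP$;*

b) *$BP$ admits the structure of an $E_n$-algebra over $MU$;*

c) *$n\le 5$.*

The implication c) $\Rightarrow$ b) is Lee's theorem and b) $\Rightarrow$ a) is formal. Our contribution is a) $\Rightarrow$ c). It is a special case of Theorem 3.2.1, which also applies to the spectra $BP\langle h\rangle$ for $h\ge3$ and to Landweber exact ring spectra.

A ring map $MU\to BP$ kills a polynomial generator $x$ of degree 4. Lawson observed that the total power operation $P(x)\in MU^*(\mathbb{RP}^\infty)$ involves $v_3$ on the 6-cell. An $E_7$-map has to annihilate $P(x)$ on $\mathbb{RP}^6$, and this is his obstruction. An $E_6$-map has to annihilate it only on $\mathbb{RP}^5$, so power operations alone give no contradiction.

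We show that, for an $E_6$-map, the coefficient on the 6-cell is the value of a secondary operation (Theorem 2.2.1). This operation is given by a cohomology class of the fivefold delooping of $BU$. Because $K(\mathbb Z,4)$ is acyclic for the Morava $K$-theory $K(2)$, the relevant value of any such class lies in the ideal $(2,v_1)$. It therefore cannot be $v_3$.

Several ingredients have predecessors. Theorem 2.2.1 is a secondary form of Cohen's relations between the top Dyer–Lashof operation and the Browder bracket [Co]. A similar class on a top cell governs the commutativity of quotients of $MU$ in the work of Strickland [St]. The comparison of connective covers of $BU$ in Morava $K$-theory appears in the work of Kitchloo, Laures and Wilson [KLW]. Johnson and Noel [JN] and Sukarto [Su] obtain obstructions of a different kind, which concern $p$-typical orientations; we make no assumption on the orientation.

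We do not determine the optimal value at odd primes. Nor do we decide whether $BP$, regarded as a ring spectrum with no map from $MU$, has an $E_6$-structure.

Section 1 collects the results we quote. In Section 2 we construct the secondary operation and compare it with the power operation. Section 3 contains the main theorem and its corollaries, and Section 4 gives the proofs of two lemmas used there.

## 1. Recollections

All spectra are localized at 2, and $MU$ stands for $MU_{(2)}$. We write $E_n(2)$ for the space of binary operations of the little $n$-cubes operad. It is equivalent to $S^{n-1}$ with the antipodal action of $\Sigma_2$, and $E_\infty(2)$ is contractible. We set $\underline{ku}_j=\Omega^\infty\Sigma^jku$, so that $\underline{ku}_2=BU$ and $\underline{ku}_4=BSU$.

### 1.1. Modules over $E_n$-rings ([Fr], [Lu])

Let $T$ be an $E_\infty$-ring. An $E_n$-$T$-module $M$ has an underlying left $T$-module, and a structure map
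$$\mu_M: E_n(2)_+\wedge T\wedge M\longrightarrow M,$$
natural in $M$. An $E_\infty$-$T$-module is an ordinary $T$-module, and it becomes an $E_n$-$T$-module by restriction along $E_n\to E_\infty$.

If $f:T\to A$ is a map of $E_n$-rings, then $A$ is an $E_n$-$T$-module and $f$ is a map of such modules. In this case $\mu_A$ is $f$ on the first factor followed by the product of $A$.

Let $U_n(T)$ be the free $E_n$-$T$-module on one generator of degree 0. The free module on a spectrum $W$ is then $U_n(T)\wedge W$.

**1.1.1. Proposition.** *For $n\ge2$ there is an equivalence of left $MU$-modules*
$$U_n(MU)\simeq MU\wedge(\underline{ku}_{n+1})_+,$$
*under which the generator corresponds to the base point.*

**Proof.** The module $U_n(T)$ is the factorization homology $\int_{S^{n-1}}T$, by [Fr, Proposition 3.16]. For commutative $T$ this is the tensor $S^{n-1}\otimes T$ in $E_\infty$-rings, by [Lu, Theorem 5.5.3.8]. Since $MU$ is the Thom spectrum of an infinite loop map with source $BU$, this tensor is equivalent to $MU\wedge(B^{n-1}BU)_+$ as an $MU$-algebra ([Sc], [RSV]). Finally, $B^{n-1}BU=\underline{ku}_{n+1}$. $\square$

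### 1.2. Power operations ([Qu], [BMMS])

For a spectrum $W$, put
$$D_{2,n}W=(E_n(2)_+\wedge W\wedge W)_{h\Sigma_2}.$$
If $R$ is an $E_n$-ring, a class $x:S^d\to R$ determines a map $P_n(x):D_{2,n}S^d\to R$. This construction is natural for $E_n$-maps.

For $d=2m$, the spectrum $D_{2,n}S^d$ is the Thom spectrum over $\mathbb{RP}^{n-1}$ of $m$ copies of the complex regular representation. When $R=MU$, the Thom isomorphism thus turns $P_\infty(x)$ into a class $P(x)\in MU^{-4m}(\mathbb{RP}^\infty)$. This is the value on coefficients of a natural multiplicative operation
$$P:MU^{2m}(X)\longrightarrow MU^{4m}(X\times\mathbb{RP}^\infty).$$

Let $F(u,u')=u+u'+\sum a_{ij}u^iu'^j$ be the universal formal group law, and let $z$ be the Euler class of the complexified sign representation. The operation $P$ is additive modulo $\langle2\rangle(z)=[2](z)/z$. For the Euler class $u$ of a line bundle,
$$P(u)=u\,F(u,z).\tag{1.1}$$

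If $A$ is complex oriented and 2 is not a zero divisor in $\pi_*A$, then
$$A^*(\mathbb{RP}^6)=A^*[z]/([2](z),z^4).$$
The pinch map $\mathbb{RP}^6\to S^6$ pulls $c\in A^*$ back to $cz^3$.

By Lazard's theorem, $a_{11},a_{12},a_{22},a_{44}$ are polynomial generators of $MU_*$ in degrees $2,4,6,14$. We write
$$v_1=a_{11},\qquad v_2=a_{22},\qquad v_3=a_{44}.$$
These agree with the usual generators modulo 2 and decomposables. We use the same letters for their images under a ring map.

### 1.3. Morava $K$-theory ([RW], [JW], [Ra])

We need two facts.

- The space $K(\mathbb Z,4)$ is $K(2)$-acyclic. This is due to Ravenel and Wilson [RW]; see the appendix of [JW] for the prime 2.
- The spectrum $v_2^{-1}MU/(2,v_1)$ has the Bousfield class of $K(2)$. This follows from the splitting of $MU$ and [Ra, Theorem 2.1].

## 2. A secondary operation attached to an $E_n$-map

In this section $T$ is an $E_\infty$-ring and $f:T\to A$ is a map of $E_n$-rings. We fix a class $x:S^d\to T$ such that $fx$ is null, and an extension
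$$h:CS^d\longrightarrow A$$
of $fx$ to the cone.

### 2.1. Construction

Write $U=U_n(T)$. Let $\varepsilon:U\to T$ be the map of $E_n$-$T$-modules sending the generator to 1, and let $\mathcal C$ be its cofiber.

The $E_n$-module structure of $T$ is the restriction of its $E_\infty$-module structure. The following square therefore commutes:
$$\begin{array}{ccc}
E_n(2)_+\wedge T&\longrightarrow&U\\
\downarrow&&\downarrow{\scriptstyle\varepsilon}\\
E_\infty(2)_+\wedge T&\longrightarrow&T.
\end{array}\tag{2.1}$$
Here the horizontal maps are the structure maps evaluated on the generator of $U$ and on $1\in\pi_0T$.

Choose a closed hemisphere $e^n\subset S^n\simeq E_{n+1}(2)$. The pair $(e^n,S^{n-1})$ is equivalent to $(E_\infty(2),E_n(2))$. Taking vertical cofibers in (2.1) gives a map
$$\sigma:S^n\wedge T\longrightarrow\mathcal C.$$

Multiplication by $x$ is a map of $E_\infty$-$T$-modules $m_x:\Sigma^dT\to T$. The composite
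$$U\wedge S^d\xrightarrow{\ \varepsilon\ }\Sigma^dT\xrightarrow{\ m_x\ }T\xrightarrow{\ f\ }A$$
is the map of $E_n$-$T$-modules classified by $fx$. Hence $h$ extends it to a module map $U\wedge CS^d\to A$, that is, $h$ provides a nullhomotopy of it.

**2.1.1. Definition.** The *secondary operation* of $(f,x,h)$ is the resulting map of $E_n$-$T$-modules
$$b_x:\Sigma^d\mathcal C\longrightarrow A.$$
In particular, $b_x$ is a map of left $T$-modules.

For $t\in\pi_*T$, the class $b_x(\sigma t)$ compares two nullhomotopies of the Browder bracket $[ft,fx]$. One comes from the commutativity of $T$, and the other from the vanishing of $fx$.

### 2.2. Comparison with the power operation

The sphere $S^n$ is obtained from $S^{n-1}$ by attaching the free cell $\Sigma_2\times e^n$. This gives a cofiber sequence
$$D_{2,n}S^d\longrightarrow D_{2,n+1}S^d\xrightarrow{\ \pi\ }(e^n/S^{n-1})\wedge S^d\wedge S^d=S^{n+2d}.$$

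**2.2.1. Theorem.** *The map $fP_{n+1}(x):D_{2,n+1}S^d\to A$ is homotopic to $c\circ\pi$, where*
$$c=b_x(\sigma x)\in\pi_{n+2d}A.$$

**Proof.** Since $f$ is an $E_n$-map, the restriction of $fP_{n+1}(x)$ to $D_{2,n}S^d$ is $P_n(fx)$. By means of $h$, this restriction factors through the contractible spectrum $D_{2,n}(CS^d)$. The resulting nullhomotopy gives a factorization $fP_{n+1}(x)\simeq c'\circ\pi$. We show that $c'=c$.

Let
$$g:e^n_+\wedge S^d\wedge S^d\xrightarrow{\ x\wedge x\ }e^n_+\wedge T\wedge T\longrightarrow T\xrightarrow{\ f\ }A,$$
where the middle map is the product of $T$. Let $m:S^{n-1}_+\wedge A\wedge A\to A$ be the product of $A$. The $E_n$-structure of $f$ identifies the restriction of $g$ to the boundary of $e^n$ with $m(fx,fx)$.

By construction, $c'$ is obtained from $g$ and the nullhomotopy of $m(fx,fx)$ given by
$$m(h,h):S^{n-1}_+\wedge CS^d\wedge CS^d\longrightarrow A.$$

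Now consider $c$. Restrict the square (2.1) along $x:S^d\to T$ and smash it with $S^d$. Since $m_x$ is a map of $E_\infty$-modules, the lower row followed by $fm_x$ is $g$. Since $U\wedge CS^d\to A$ is the module map extending $h$, naturality of the structure maps shows that the upper row followed by this map is
$$m(fx,h):S^{n-1}_+\wedge S^d\wedge CS^d\longrightarrow A.$$
So $c$ is obtained from $g$ and the nullhomotopy $m(fx,h)$.

The map $m(fx,h)$ is the restriction of $m(h,h)$ along $S^d\wedge CS^d\to CS^d\wedge CS^d$, and both of these spectra are contractible. The two nullhomotopies are therefore homotopic, and $c'=c$. $\square$

## 3. $E_6$-orientations and the Brown–Peterson spectrum

Throughout this section
$$x=a_{12}-\lambda a_{11}^2\in MU_4,\qquad\lambda\in\mathbb Z_{(2)}.$$
Up to a unit, every polynomial generator of degree 4 has this form.

### 3.1. Two lemmas

Let $J=(2,v_1,x,v_2)\subset MU_*$. It contains every element of positive degree at most 6. Since $[2](z)\equiv 2z+a_{11}z^2+2a_{12}z^3$ modulo $z^4$, there is a reduction map
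$$MU^*(\mathbb{RP}^6)\longrightarrow(MU_*/J)[z]/(z^4).$$

The first lemma is the computation behind Lawson's obstruction [La]. We include a short proof.

**3.1.1. Lemma.** *The coefficient of $z^3$ in the reduction of $P(x)$ is $v_3$.*

The second lemma restricts the possible values of the secondary operation.

**3.1.2. Lemma.** *Let $M$ be an $MU$-module such that $(2,v_1,v_2)$ is a regular sequence on $\pi_*M$ and $x$ acts as zero on $\pi_*M$. Let*
$$\beta:\Sigma^rMU\wedge\underline{ku}_7\longrightarrow M$$
*be a map of $MU$-modules. Then $\beta(w)\in(2,v_1)\,\pi_*M$ for every $w\in\widetilde{MU}_9(\underline{ku}_7)$.*

Both lemmas are proved in Section 4.

### 3.2. Main theorem

**3.2.1. Theorem.** *Let $f:MU\to A$ be a map of $E_6$-rings such that $(2,v_1,v_2)$ is a regular sequence in $\pi_*A$. If $f$ kills a polynomial generator of degree 4, then*
$$v_3\in(2,v_1,v_2)\,\pi_*A.$$

**Proof.** We may assume that the generator is $x$. Apply Section 2 with $T=MU$, $n=6$ and $d=4$.

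The map of left modules $MU\to U$ given by the generator is a section of $\varepsilon$. By Proposition 1.1.1, it follows that
$$\mathcal C\simeq\Sigma MU\wedge\underline{ku}_7$$
as a left $MU$-module. Thus $\sigma x$ is an element of $\pi_{10}\mathcal C=\widetilde{MU}_9(\underline{ku}_7)$, and $b_x$ is a module map $\Sigma^5MU\wedge\underline{ku}_7\to A$. Lemma 3.1.2 gives
$$c=b_x(\sigma x)\in(2,v_1)\,\pi_*A.\tag{3.1}$$

By Theorem 2.2.1, the map $fP_7(x)$ is pulled back from the class $c$ on the top cell. The Thom isomorphism respects the top cell, so
$$fP(x)=cz^3\quad\text{in }A^*(\mathbb{RP}^6).\tag{3.2}$$

Put $\bar A=\pi_*A/(2,v_1,v_2)$. Since $f(x)=0$, this is an algebra over $MU_*/J$. Reduce (3.2) to $\bar A[z]/(z^4)$ and compare the coefficients of $z^3$. On the left we find $v_3$, by Lemma 3.1.1. On the right we find 0, by (3.1). Hence $v_3=0$ in $\bar A$. $\square$

For $3\le h\le\infty$, call a homotopy commutative ring spectrum $A$ a *form of $BP\langle h\rangle$* if some complex orientation induces an isomorphism $\mathbb Z_{(2)}[v_1,\dots,v_h]\to\pi_*A$.

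**3.2.2. Corollary.** *Let $A$ be an $E_6$-ring which is a form of $BP\langle h\rangle$ with $3\le h\le\infty$. Then there is no map of $E_6$-rings $MU\to A$.*

**Proof.** Let $f$ be such a map. The ideals $(2,v_1,\dots,v_i)$ of $\pi_*A$ defined by the 2-series do not depend on the orientation. So $f(a_{11})$ generates $\pi_2A$, and its square generates $\pi_4A$. Hence $f$ kills $a_{12}-\lambda a_{11}^2$ for some $\lambda$.

The sequence $(2,v_1,v_2)$ is regular in $\pi_*A$, and $v_3$ is not in the ideal it generates. This contradicts Theorem 3.2.1. $\square$

**3.2.3. Corollary.** *The theorem of the introduction holds.*

**Proof.** It remains to prove a) $\Rightarrow$ c). Suppose that $A$ is an $E_6$-ring with underlying spectrum $BP$, and that $f:MU\to A$ is an $E_6$-map.

Let $i:BP\to MU$ be Quillen's ring map. The composite $fi$ is a ring map inducing an isomorphism on $\pi_0$. The mod 2 cohomology of $BP$ is a cyclic module over the Steenrod algebra and is of finite type. So $fi$ is surjective on cohomology, hence bijective, and $fi$ is an equivalence.

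Thus $A$ is a form of $BP\langle\infty\rangle$, contradicting Corollary 3.2.2. $\square$

**3.2.4. Corollary.** *Let $f:MU\to A$ be an $E_6$-map which is Landweber exact. Suppose that $v_3\ne0$ in $\pi_*A/(2,v_1,v_2)$, as is the case for Morava $E$-theory of height at least 3. Then $f$ kills no polynomial generator of degree 4.*

**Proof.** Landweber exactness gives the regularity required in Theorem 3.2.1. $\square$

**3.2.5. Remark.** Let $\rho$ be the real regular representation of $C_2$. Quinn and Zhu [QZ] lift the Basterra–Mandell idempotent to an $E_{2\rho}$-map of Real bordism $MU_{\mathbb R}$, and so obtain an $E_{2\rho}$-map $MU_{\mathbb R}\to BP_{\mathbb R}$. Passing to underlying spectra, Corollary 3.2.3 shows that there is no $E_{3\rho}$-map $MU_{\mathbb R}\to BP_{\mathbb R}$. Their result is therefore optimal among the multiples of $\rho$.

## 4. Proofs of the lemmas

### 4.1. Proof of Lemma 3.1.1

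Every decomposable element of degree 14 has a factor of degree at most 6, so it lies in $J$. Hence $MU_*/J$ is spanned in degree 14 by $v_3$. The coefficient we want has degree 14, and it suffices to show that it is nonzero.

Let $\Lambda=\mathbb F_2[v]/(v^2)$ with $|v|=14$. Let $MU_*\to\Lambda$ be the graded ring map sending $v_3$ to $v$; it kills $J$. Modulo decomposables, the coefficients $a_{i,8-i}$ are proportional to the integers $\frac12\binom8i$, and only the one with $i=4$ is odd. So over $\Lambda$ the formal group law is
$$F(u,u')=u+u'+v\,u^4u'^4.$$

We work over $\Lambda[z]/(z^4)$. There $\langle2\rangle(z)=vz^7=0$, so $P$ induces a ring map
$$\bar P:MU_*\longrightarrow\Lambda[z]/(z^4).$$
Formula (1.1) becomes $P(u)=u^2+zu$. Put $N=u^2+zu$ and $N'=u'^2+zu'$.

Now apply $P$ to the Euler class $F(u,u')$ on $\mathbb{CP}^\infty\times\mathbb{CP}^\infty$. Computing first with the series $F$ and then with (1.1), we get
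$$\begin{aligned}
N+N'+\sum\bar P(a_{ij})N^iN'^j&=F(u,u')^2+zF(u,u')\\
&=N+N'+vz\,u^4u'^4.
\end{aligned}$$
We have $u^4=N^2+z^2N+z^3u$. Since $z^4=0$, it follows that
$$\sum\bar P(a_{ij})N^iN'^j=vz\,N^2N'^2+vz^3\,(N^2N'+NN'^2).$$

Substitution of $N$ and $N'$ is injective on power series, because modulo $z$ it is substitution of $u^2$ and $u'^2$. Therefore $\bar P(a_{11})=0$ and $\bar P(a_{12})=vz^3$. This gives $\bar P(x)=vz^3\ne0$. $\square$

### 4.2. Proof of Lemma 3.1.2

The cofiber sequence $\Sigma^2ku\to ku\to H\mathbb Z$ gives a fibration
$$K(\mathbb Z,4)\longrightarrow\underline{ku}_7\xrightarrow{\ j\ }\underline{ku}_5.$$
We show that, after a change of coefficients, $\beta$ extends along $j$. We then compute $j_*w$.

*First step: extension of $\beta$.* Let
$$Q=MU/2\wedge_{MU}MU/v_1,\qquad L=M[v_2^{-1}]\wedge_{MU}Q.$$
By regularity,
$$\pi_*L=v_2^{-1}\pi_*M/(2,v_1),$$
and the kernel of $\pi_*M\to\pi_*L$ is $(2,v_1)\pi_*M$. Let $\bar\beta$ be the composite of $\beta$ with $M\to L$. We must prove that $\bar\beta(w)=0$.

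The $MU$-linear dual of $Q$ is $\Sigma^{-4}Q$. So for any spectrum $Z$,
$$\operatorname{map}(Z,L)\simeq\operatorname{map}_{MU}\big(\Sigma^{-4}Q[v_2^{-1}]\wedge Z,\ M[v_2^{-1}]\big).$$
By 1.3, this vanishes when $Z$ is $K(2)$-acyclic. Thus $L$ is $K(2)$-local.

The fiber of $j$ is $K(2)$-acyclic, again by 1.3, so $j$ is a $K(2)$-equivalence. It therefore induces an isomorphism in reduced $L$-cohomology. Hence $\bar\beta=\beta'\circ j$ for some map of $MU$-modules
$$\beta':\Sigma^rMU\wedge\underline{ku}_5\longrightarrow L.$$

*Second step: computation of $j_*w$.* The space $\underline{ku}_5$ is the classifying space of $BSU$. The integral homology of $BSU$ is polynomial on generators of degrees $4,6,8,\dots$. By the bar spectral sequence, the reduced integral homology of $\underline{ku}_5$ in degrees at most 10 is free of rank one in degrees 5, 7 and 9, and zero in the other degrees.

In degrees at most 9, the module $\widetilde{MU}_*(\underline{ku}_5)$ is then free on three classes $e_5,e_7,e_9$. We may write
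$$j_*w=\alpha_0e_9+\alpha_2e_7+\alpha_4e_5,\qquad\alpha_i\in MU_i.$$

Let $\iota\in H^5(\underline{ku}_5;\mathbb F_2)$ be the fundamental class. Its cohomology suspension is the Chern class $c_2\in H^4(BSU;\mathbb F_2)$. The suspension of $\mathrm{Sq}^4\iota$ is $c_2^2\ne0$, so $\mathrm{Sq}^4\iota$ spans $H^9(\underline{ku}_5;\mathbb F_2)$.

The space $\underline{ku}_7$ is 6-connected, so $j^*\iota=0$. Therefore $j$ is zero on mod 2 cohomology in degree 9, and hence on mod 2 homology in degree 9. The image of $j_*w$ in $H_9(\underline{ku}_5;\mathbb F_2)$ is $\alpha_0$ times the generator. It follows that $\alpha_0$ is even.

Moreover, $\alpha_2$ is a multiple of $v_1$, and $\alpha_4$ is a linear combination of $v_1^2$ and $x$. The elements $2$, $v_1$ and $x$ all act as zero on $\pi_*L$. Consequently
$$\bar\beta(w)=\alpha_0\beta'(e_9)+\alpha_2\beta'(e_7)+\alpha_4\beta'(e_5)=0.\qquad\square$$
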